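# A Frame Rule for Disjoint Occurrence

Claude

*Autonomous unpublished manuscript*

### When Does a Direct Product Preserve the BK Inequality?

**Abstract.** A probability measure on the subsets of a finite set is *BK* if two increasing events occur disjointly with probability at most the product of their probabilities. We show that the direct product of two BK measures need not be BK. In fact, there is one BK measure on seven elements whose product with every non-deterministic sample of fixed size violates the inequality.

We also characterize the measures that can be multiplied with every BK measure. The criterion comes from reading disjoint occurrence as a separating conjunction and lifting it from events to real-valued quantities, as in the quantitative separation logic of Batz, Kaminski, Katoen, Matheja and Noll. It yields a sharp threshold for random sets with at most one element. It also shows that the product of two BK measures is BK once either factor has been thinned by one half.

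## 1 Introduction

The inequality of van den Berg and Kesten [4] is a standard tool in percolation and random graph theory. Two agents share a random set of resources, and each has a list of subsets that would satisfy it. If the resources are present independently, the probability of satisfying both agents from disjoint subsets is at most the product of their individual probabilities.

Some dependent measures satisfy the same inequality. These *BK measures* form one of the classes studied in the theory of negative dependence [13]. The weaker property of negative association is preserved by direct products [9], and so is the strongly Rayleigh property [5]. Markström [11] showed that the BK property is not preserved by conditioning or by external fields. For direct products the question has, to our knowledge, remained open:

> *If μ and ν are BK measures on disjoint ground sets, is μ × ν a BK measure?*

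Call ν a *frame* if the answer is yes for every BK measure μ. Three examples show what can happen.

*Example 1: Independent coins.* The original argument of [4] shows that a family of independent Bernoulli variables is a frame.

*Example 2: Samples of fixed size.* A uniform $k$-subset of an $n$-set is BK, and so is every product of such measures [3]. Encode each variable of a finite product space as a choice of one element. Closure under products would then imply Reimer's inequality for arbitrary events [14] by induction on the number of variables. We show that no sample of fixed size is a frame unless it is deterministic. Even a fair choice between two elements fails.

*Example 3: A draw that may fail.* Suppose that ν returns the empty set with probability $q$ and a single element otherwise. Every such measure is BK. All of them are frames if $q\ge 1/4$, and the constant $1/4$ is optimal.

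*Our approach.* Disjoint occurrence is the separating conjunction of separation logic. Batz et al. [1] extend that connective to real-valued functions by replacing "there is a split" with a maximum and "and" with a product. They observe that the resulting operation is only subdistributive over sums. This is the obstacle in the product problem, because averaging over μ produces a sum. We obtain the following results.

- *An exact criterion.* A measure is a frame if and only if it satisfies a version of the quantitative BK inequality for sums. An equivalent condition asks for certain couplings of the measure with itself (Theorem 4.1).
- *A realization method.* Every violation of the quantitative inequality can be turned into a BK measure and two ordinary events that violate the inequality in the product (Section 4.2).
- *A small counterexample.* Seven elements suffice (Theorem 5.2).

*Outline.* Section 2 fixes notation, and Section 3 introduces the quantitative connective. Section 4 proves the criterion, which Section 5 applies. Sections 6 and 7 discuss related work and conclude. The appendix proves the three lemmas of Section 4.

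## 2 BK Measures

All ground sets are finite. An *event* on $E$ always means an increasing family $A\subseteq 2^E$. It is *nontrivial* if $E\in A$ and $\emptyset\notin A$. We write ${\uparrow}S$ for the family of supersets of $S$, and $[\,\cdot\,]$ for indicators. The *disjoint occurrence* of two events is the event
$$A\star B=\{S\cup T : S\in A,\ T\in B,\ S\cap T=\emptyset\}.$$

A *weight* is a function $R:2^E\to\mathbb R$, extended to families by $R(A)=\sum_{Y\in A}R(Y)$. An *affine functional* on events is a weight plus a constant. A *measure* is a nonnegative weight of total mass one. It is *Bernoulli* if the elements are present independently.

**Definition 2.1.** A measure μ is *BK* if $\mu(A\star B)\le\mu(A)\mu(B)$ for all events $A,B$. It is *strict* if it has full support and the inequality is strict whenever $A$ and $B$ are nontrivial. A measure ν is a *frame* if $\mu\times\nu$ is BK for every BK measure μ on a disjoint ground set. △

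From now on, ν is a measure on the subsets of $F$, and $X$ is a random set with law ν.

## 3 Quantitative Disjoint Occurrence

### 3.1 Expectations

Borrowing the term used in [1], we call a nonnegative increasing function on $2^F$ or on $2^F\times2^F$ an *expectation*. A *split* of a set is an ordered partition of it into two possibly empty parts.

**Definition 3.1.** For an expectation $h$ of two arguments, let
$$h^\star(Z)=\max\{h(S,T):(S,T)\text{ is a split of }Z\}.\qquad\triangle$$

For $h(S,T)=a(S)b(T)$, this is the quantitative separating conjunction $a\star b$ of [1]. We have
$$a\star b\le\int_0^\infty\!\!\int_0^\infty [a>r]\star[b>r']\,dr\,dr'.$$
Hence ν is BK if and only if $\mathbb E(a\star b)(X)\le\mathbb Ea(X)\,\mathbb Eb(X)$ for all expectations $a,b$.

### 3.2 Products as sums of expectations

Let μ be BK on $E$, and let $A,B$ be events on $E\cup F$. For $S\subseteq F$ put $A^S=\{Y\subseteq E:Y\cup S\in A\}$, and define $B^T$ likewise. Consider the expectations
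$$a(S)=\mu(A^S),\qquad b(T)=\mu(B^T),\qquad h_Y(S,T)=\mu(Y)\,[Y\in A^S\star B^T].$$
They satisfy
$$(\mu\times\nu)(A\star B)=\sum_Y\mathbb Eh_Y^\star(X)\qquad\text{and}\qquad\sum_Yh_Y(S,T)\le a(S)b(T).\tag{1}$$
The second statement is the BK inequality for μ.

If $h\mapsto h^\star$ were additive, the BK property of ν would now give the BK property of the product. However, we only have $(h+h')^\star\le h^\star+h'^\star$, since each summand may choose its own split.

### 3.3 Splitting couplings

A coupling that dominates all splits at once gives an additive upper bound.

**Definition 3.2.** A *splitting coupling* of ν is a random pair $(U,V)$, both of whose components have law ν, such that $\mathbb Eh^\star(X)\le\mathbb Eh(U,V)$ for every expectation $h$. △

The pair $(X,X)$ is always a splitting coupling. Since $[h^\star\ge r]=[h\ge r]^\star$, it suffices to test indicators of increasing sets $H\subseteq2^F\times2^F$. The laws of splitting couplings therefore form a nonempty polytope.

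## 4 Reasoning about Products

**Theorem 4.1 (Frame criterion).** *The following are equivalent.*

1. *The measure ν is a frame.*
2. *For all expectations $h_1,\dots,h_m,a,b$ such that $\sum_ih_i(S,T)\le a(S)b(T)$ for all $S,T\subseteq F$,*
$$\sum_i\mathbb Eh_i^\star(X)\le\mathbb Ea(X)\,\mathbb Eb(X).$$
3. *For all expectations $a,b$, some splitting coupling of ν has $\operatorname{Cov}(a(U),b(V))\le0$.*

The case $m=1$ of condition 2 is the BK property of ν.

### 4.1 Soundness

Assume condition 3. With the coupling chosen for $a,b$,
$$\sum_i\mathbb Eh_i^\star(X)\le\sum_i\mathbb Eh_i(U,V)\le\mathbb E\,a(U)b(V)\le\mathbb Ea(X)\,\mathbb Eb(X).$$
This is condition 2. Condition 2 implies condition 1 by (1).

### 4.2 Completeness

For the converse we must construct BK measures. The difficulty is that such a measure has to satisfy the inequality for every pair of events, including pairs that play no part in the intended construction.

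A *family* on a ground set is an increasing map $S\mapsto A^S$ from $2^F$ to the nontrivial events on that set. For two families $(A^S)$ and $(B^T)$, write
$$J(Z)=\bigcup_{(S,T)\text{ split of }Z}A^S\star B^T.$$

The first lemma replaces the BK constraints by constraints that are linear in two freely chosen objects, $R$ and γ.

**Lemma 4.2 (Realization).** *Let π be a strict measure on $C$, let $R$ be a positive weight, and let γ be an affine functional. Suppose that*
$$R(A\star B)\le R(A)\pi(B)+\gamma(B)\tag{2}$$
*for all events $A$ and all nontrivial events $B$. Then there is a BK measure μ on $|C|+2$ elements with the following property. Whenever a measure ν and two families on $C$ satisfy*
$$\mathbb ER(J(X))>\mathbb ER(A^X)\,\mathbb E\pi(B^X)+\mathbb E\gamma(B^X),\tag{3}$$
*the product $\mu\times\nu$ is not BK.*

*Proof.* See Appendix A.2. ∎

The free functional lets us exclude unwanted events. Given a family $(A^S)$ on $D$, write $Y\sim Y'$ if $Y$ and $Y'$ belong to exactly the same events $A^S$.

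**Definition 4.3.** An event $A$ is *regular* for the family if it is nontrivial and
$$Y\subseteq Y',\quad Y\sim Y',\quad Y'\in A\qquad\Longrightarrow\qquad Y\in A.\qquad\triangle$$

Each $A^S$ is regular. The affine functional
$$\operatorname{pen}(A)=[\emptyset\in A]+[D\notin A]+\sum_{Y\subseteq Y',\ Y\sim Y'}\big([Y'\in A]-[Y\in A]\big)$$
vanishes on regular events and is at least one on all other events. Adding a large multiple of it to the right-hand side of an inequality therefore disposes of all irregular events.

**Lemma 4.4 (Transfer).** *Let ν be a frame, and fix two families on $D$. Let ρ and ξ be nonnegative weights, ζ a Bernoulli measure, and φ and ψ affine functionals. Suppose that*
$$\rho(A\star B)\le\varphi(A)+\psi(B)+\xi(A)\zeta(B)\tag{4}$$
*whenever $A$ is regular for the first family and $B$ is regular for the second. Then*
$$\mathbb E\rho(J(X))\le\mathbb E\varphi(A^X)+\mathbb E\psi(B^X)+\mathbb E\xi(A^X)\,\mathbb E\zeta(B^X).\tag{5}$$

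*Proof.* See Appendix A.3. ∎

The last lemma encodes an arbitrary inequality between expectations in the form (4).

**Lemma 4.5 (Encoding).** *Let ν be a frame, let $a,b$ be expectations, and let $f,g:2^F\to\mathbb R$ be arbitrary. For each increasing $H\subseteq2^F\times2^F$, let $w_H\ge0$. If*
$$\sum_Hw_H[(S,T)\in H]\le f(S)+g(T)+a(S)b(T)\quad\text{for all }S,T,\tag{6}$$
*then*
$$\sum_Hw_H\,\mathbb E[H]^\star(X)-\mathbb Ef(X)-\mathbb Eg(X)\le\mathbb Ea(X)\,\mathbb Eb(X).\tag{7}$$

*Proof.* See Appendix A.4. ∎

*Proof of Theorem 4.1.* It remains to derive condition 3 from condition 1. Minimize $\mathbb E\,a(U)b(V)$ over splitting couplings. This is a feasible, bounded linear program. Give the marginal constraints multipliers $-f$ and $-g$, and give the constraint $\Pr((U,V)\in H)\ge\mathbb E[H]^\star(X)$ the multiplier $w_H$.

The dual program maximizes the left-hand side of (7) subject to (6). By strong duality and Lemma 4.5, the minimum is at most $\mathbb Ea(X)\,\mathbb Eb(X)$. ∎

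## 5 Case Studies

### 5.1 Mutually exclusive events

**Corollary 5.1.** *Let ν be a frame, and let $G_0,G_1$ be events with $\nu(G_0\cap G_1)=0$. Put $\theta=\nu(G_0)$ and $q=1-\nu(G_0\cup G_1)$. Then $\theta(1-\theta)\le q$.*

*Proof.* Take $h(S,T)=[S\in G_0\text{ or }T\in G_1]$, so that $h^\star=[G_0\cup G_1]$. Every splitting coupling satisfies
$$\Pr(U\in G_0\text{ or }V\in G_1)\ge\Pr(U\in G_0)+\Pr(V\in G_1).$$
Thus $\Pr(U\in G_0,V\in G_1)=0$, and so $\Pr(U\in G_0,V\in G_0)\ge\theta-q$. Condition 3 with $a=b=[G_0]$ gives $\theta-q\le\theta^2$. ∎

Suppose that ν is supported on sets of one size and is not a point mass. Let $G_0$ be generated by a least likely set in the support, and let $G_1$ be generated by the other sets in the support. Then $q=0$ and $0<\theta\le1/2$, so ν is not a frame. A fair choice of one element out of two is BK, because nontrivial events cannot occur disjointly in a singleton. The question of Section 1 therefore has a negative answer.

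### 5.2 A counterexample on seven elements

**Theorem 5.2.** *There is a BK measure μ on seven elements such that $\mu\times\nu$ is not BK for any ν that is supported on sets of one size and is not a point mass.*

*Proof.* Let $C=\{x,y,u,v,z\}$, and write subsets as words. Put
$$B^-={\uparrow}z\cup{\uparrow}xu\cup{\uparrow}yu\cup{\uparrow}xv,\qquad B^+=B^-\cup{\uparrow}v.$$
These events have uniform measure $3/4$ and $27/32$. By Lemma A.2, there is a strict π for which $\beta^\pm=\pi(B^\pm)$ are as close to these values as we wish.

Let $R_0$ give weight 1 to each of $x,y,xz$, weight 3 to each of $xyu,xyv$, and weight 0 to all other sets. For any event $A$ we have the following table.

| Members of $\{x,y,xy\}$ in $A$ | $R_0(A)\ge$ | $R_0(A\star B^-)$ | $R_0(A\star B^+)$ |
|---|---|---|---|
| none | 0 | 0 | 0 |
| $xy$ | 6 | 0 | 3 |
| $x,\ xy$ | 8 | 4 | 7 |
| $y,\ xy$ | 7 | 6 | 6 |
| all | 9 | 7 | 7 |

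Consider the gain $R_0(A\star B^\pm)-\beta^\pm R_0(A)$. For $B^-$ it is maximized by ${\uparrow}y$, and every other row is strictly worse. For $B^+$ the same holds with ${\uparrow}x$.

Now put $R(Y)=R_0(Y)+\eta^{|Y|+1}$. We claim that for small $\eta>0$ the same events maximize the gain computed with $R$. A maximizer $A$ still lies in the winning row, so it contains the proposed maximizer $A_*$. Suppose that $A\ne A_*$, and let $k$ be the least size of a set in $A\setminus A_*$. Every set in $(A\star B^\pm)\setminus(A_*\star B^\pm)$ has size at least $k+1$. The gain of $A$ thus exceeds that of $A_*$ by at most $32\eta^{k+2}-\beta^\pm\eta^{k+1}$, which is negative. This proves the claim.

Fix such an η with $4\eta^3<\beta^+-\beta^-$, and let $g^\pm$ be the maximal gains. Define $\sim$ and $\operatorname{pen}$ using the two events $B^-$ and $B^+$. The class $B^-$ has greatest member $C$, and the other two classes have least members $v$ and $\emptyset$. Hence the only regular events are $B^\pm$. For large $L$, condition (2) holds with
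$$\gamma(B)=g^-+(g^+-g^-)\,[\{v\}\in B]+L\operatorname{pen}(B).$$
Let μ be the measure given by Lemma 4.2. It does not depend on ν.

Given ν, take $G_0,G_1,\theta$ as at the end of Section 5.1. Let $A^S$ be generated by $xy$, together with $x$ if $S\in G_0$ and with $y$ if $S\in G_1$. Let $B^T=B^+$ if $T\in G_0$, and $B^T=B^-$ otherwise. Almost surely, exactly one of the following holds.

- If $X\in G_1$, then $A^X={\uparrow}y$, $B^X=B^-$, and $J(X)\supseteq{\uparrow}y\star B^-$.
- If $X\in G_0$, then $A^X={\uparrow}x$, $B^X=B^+$, and $J(X)\supseteq({\uparrow}x\star B^-)\cup({\uparrow}xy\star B^+)$.

In the second case, $J(X)$ contains all of ${\uparrow}x\star B^+$ except possibly $xv$ and $xuv$. These have total weight at most $2\eta^3$. Therefore
$$\mathbb ER(J(X))-\mathbb E\gamma(B^X)\ge\mathbb E\big[R(A^X)\pi(B^X)\big]-2\theta\eta^3.$$
Since $R({\uparrow}x)-R({\uparrow}y)=1$, the covariance of $R(A^X)$ and $\pi(B^X)$ is $\theta(1-\theta)(\beta^+-\beta^-)$. As $\theta\le1/2$, this exceeds $2\theta\eta^3$, and (3) follows. ∎

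### 5.3 A draw that may fail

**Theorem 5.3.** *Let ν be supported on sets of size at most one. Put $q=\nu(\{\emptyset\})$, $\theta_e=\nu(\{\{e\}\})$ and $\theta(I)=\sum_{e\in I}\theta_e$. Then ν is a frame if and only if*
$$\theta(I)\,(1-\theta(I))\le q\quad\text{for all }I\subseteq F.$$

*Proof.* For necessity, apply Corollary 5.1 to the events of meeting $I$ and of meeting $F\setminus I$.

For sufficiency, let μ be BK and use the notation of Section 3.2. Write
$$a_0=a(\emptyset),\quad b_0=b(\emptyset),\quad x_e=a(\{e\})-a_0,\quad y_e=b(\{e\})-b_0,$$
and let $s=a_0b_0-\mu(A^\emptyset\star B^\emptyset)\ge0$.

Given $X=\{e\}$, disjoint occurrence is the union of $A^{\{e\}}\star B^\emptyset$ and $A^\emptyset\star B^{\{e\}}$. Both events lie in $A^{\{e\}}\star B^{\{e\}}$, and both contain $A^\emptyset\star B^\emptyset$. Their union therefore has measure at most
$$a_0b_0+x_eb_0+a_0y_e+t_e^2,\qquad\text{where }t_e=\sqrt{\min\{x_ey_e,s\}}.$$
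By Cauchy–Schwarz, $(\sum\theta_ex_e)(\sum\theta_ey_e)\ge(\sum\theta_et_e)^2$. Hence
$$(\mu\times\nu)(A\star B)-\mathbb Ea(X)\,\mathbb Eb(X)\le\sum_e\theta_et_e^2-\Big(\sum_e\theta_et_e\Big)^2-qs.$$
The right-hand side is convex in $t\in[0,\sqrt s]^F$. At each vertex of this cube it equals $s\,(\theta(I)(1-\theta(I))-q)$ for some $I$, so it is at most zero. ∎

Thus $q\ge1/4$ always suffices. For $q<1/4$, two elements with probabilities $1/2$ and $1/2-q$ do not form a frame.

### 5.4 Thinning

A random set is *negatively associated* if increasing functions of disjoint groups of elements have nonpositive covariance. Every BK measure has this property.

**Theorem 5.4.** *Let $Z\subseteq F$ be negatively associated, and let $M$ be an independent uniform subset of $F$. Then the law of $Z\cap M$ is a frame.*

*Proof.* We verify condition 3 with $(U,V)=(Z\cap M,\,Z\setminus M)$.

First we show that $\mathbb Eh^\star(U)\le\mathbb Eh(U,Z\setminus U)$ for each fixed $Z$, using Talagrand's induction [16] on $|Z|$. The case $Z=\emptyset$ is clear. For $e\in Z$, put $h_1(S,T)=h(S\cup\{e\},T)$ and $h_2(S,T)=h(S,T\cup\{e\})$. For $W\subseteq Z\setminus\{e\}$,
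$$h^\star(W)+h^\star(W\cup\{e\})\le\min_ih_i^\star(W)+\max_ih_i^\star(W)=h_1^\star(W)+h_2^\star(W).$$
Average over $W$ and apply the induction hypothesis to $h_1$ and $h_2$. This shows that $(U,V)$ is a splitting coupling.

Next, negative association gives
$$\mathbb E[a(U)b(V)\mid M]\le\mathbb E[a(U)\mid M]\;\mathbb E[b(V)\mid M].$$
The first factor increases with $M$ and the second decreases. By Harris's inequality [8], such functions of independent variables have nonpositive covariance. Hence $\operatorname{Cov}(a(U),b(V))\le0$. ∎

## 6 Related Work

The closest earlier work is that of Markström [11]. He separated the BK property from negative association and showed that it is not closed under conditioning, external fields or convex combinations. Theorem 5.2 adds direct products to this list, and Theorem 4.1 identifies the factors that are always safe.

*BK measures.* Van den Berg and Jonasson [3] proved the inequality for weighted $k$-out-of-$n$ measures and their products. Further examples are due to van den Berg and Gandolfi [2], Jonasson [10] and Mészáros [12]. The product result in [3] uses Reimer's theorem and the structure of every factor. Theorem 5.2 shows that one of those factors cannot be replaced by an arbitrary BK measure.

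*Quantitative forms.* The max-product connective and its subdistributivity are taken from Batz et al. [1], who use them to prove a frame rule for probabilistic pointer programs. For product measures, max-product forms of the BK and Reimer inequalities were obtained earlier by Goldstein and Rinott [7]. That two independent copies of a Bernoulli measure form a splitting coupling is essentially the strong form of the inequality in [4]. The duality between couplings and inequalities for increasing functions follows the pattern of Strassen [15].

*Equality cases.* Cerf and Tesio [6] determined when equality holds for Bernoulli measures, and Tesio [17] gave lower bounds on the gap. Lemma A.1 is an elementary form of the section argument used in that work.

## 7 Conclusion

BK measures are not closed under direct products. A factor preserves the BK property against all partners exactly when its quantitative BK inequality extends to sums of expectations.

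The violations constructed here are small. We do not know whether the ratio $(\mu\times\nu)(A\star B)\big/\big((\mu\times\nu)(A)\,(\mu\times\nu)(B)\big)$ is bounded over all pairs of BK measures.

## A Appendix to Section 4

### A.1 Strict measures

**Lemma A.1.** *Let π be BK, and obtain $\pi'$ by adding an independent element $e$ with probability $p\in(0,1)$. Then $\pi'$ is BK. Let $A_0\subseteq A_1$ and $B_0\subseteq B_1$ be the sections of $A$ and $B$ at $e$. If $\pi'(A\star B)=\pi'(A)\pi'(B)$, then all four pairs $(A_i,B_j)$ attain equality for π, and $\pi(A_1\setminus A_0)\,\pi(B_1\setminus B_0)=0$.*

*Proof.* Put $p_1=p$ and $p_0=1-p$. Choose $0<\kappa<\min\{p_0,p_1\}^2$, and let $c_{ij}=p_ip_j-(-1)^{i+j}\kappa>0$. Write $m_{ij}=\pi(A_i\star B_j)$ and $W=(A_1\star B_0)\cup(A_0\star B_1)$.

We have $\pi(W)\le m_{11}$ and $\pi(W)\le m_{10}+m_{01}-m_{00}$. Since $p_1=c_{11}+c_{10}$,
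$$\begin{aligned}\pi'(A\star B)&=p_0m_{00}+p_1\pi(W)\le\sum_{i,j}c_{ij}m_{ij}\le\sum_{i,j}c_{ij}\pi(A_i)\pi(B_j)\\&=\pi'(A)\pi'(B)-\kappa\,\pi(A_1\setminus A_0)\,\pi(B_1\setminus B_0).\end{aligned}$$
Both claims follow. ∎

**Lemma A.2.** *Every Bernoulli measure is a limit of strict measures.*

*Proof.* We may assume that all parameters $p_e$ of the Bernoulli measure π lie in $(0,1)$. Put $\chi_e(Y)=[e\in Y]-p_e$ and
$$\pi_\eta(Y)=\pi(Y)\Big(1-\eta\sum_{e<e'}\chi_e(Y)\chi_{e'}(Y)\Big).$$
For small $\eta>0$ this is a measure with full support.

Let $A,B$ be nontrivial. If both depend on a common element, Lemma A.1 gives strict inequality at $\eta=0$, and hence for small η.

Otherwise they depend on disjoint nonempty sets $I$ and $I'$, and $A\star B=A\cap B$. The function $\pi_\eta(A\cap B)-\pi_\eta(A)\pi_\eta(B)$ then vanishes at $\eta=0$. Its derivative there is
$$-\sum_{e\in I,\ e'\in I'}\mathbb E_\pi\big(\chi_e[A]\big)\,\mathbb E_\pi\big(\chi_{e'}[B]\big)<0.$$
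There are finitely many pairs of events, so $\pi_\eta$ is strict for all small $\eta>0$. ∎

### A.2 Proof of Lemma 4.2 (Realization)

Only the values of γ on nontrivial events matter. Move its constant term to the set $C$ and adjust its weight at $\emptyset$. We may thus assume that γ is a weight with $\gamma(2^C)=0$.

Let σ be π plus a unit mass at $\emptyset$. Then $\sigma(A\star B)<\sigma(A)\pi(B)$ for all nonempty $A$ and nontrivial $B$. Choose $K$ so large that all such pairs satisfy
$$R(2^C)+K\sigma(A\star B)<K\sigma(A)\pi(B).\tag{8}$$

Add two elements $\mathsf s$ and $\mathsf k$. For $Y\subseteq C$, define
$$\begin{aligned}\mu(Y)&=(1-p)\pi(Y)+\varepsilon\gamma(Y)-\varepsilon R(Y),&\mu(Y\cup\{\mathsf k\})&=\varepsilon R(Y),\\ \mu(Y\cup\{\mathsf s\})&=p\pi(Y)-\varepsilon\gamma(Y)-\varepsilon K\sigma(Y),&\mu(Y\cup\{\mathsf s,\mathsf k\})&=\varepsilon K\sigma(Y).\end{aligned}$$
We first choose $p<1$ close to one and then $\varepsilon>0$ small, subject to finitely many requirements below. For small ε, this defines a measure. The *core* of a set is its intersection with $C$. The core has law π, and for every $B\subseteq2^C$,
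$$\mu(\mathsf s\text{ is present and the core is in }B)=p\pi(B)-\varepsilon\gamma(B).\tag{9}$$

**The measure μ is BK.** Let $A,B$ be nontrivial events on $C\cup\{\mathsf s,\mathsf k\}$. Let $A^\circ,B^\circ$ consist of their members without $\mathsf k$.

As $\varepsilon\to0$, the measure μ tends to π extended by an independent $\mathsf s$, with $\mathsf k$ absent. If the BK inequality for $A^\circ,B^\circ$ is strict in this limit, it holds for $A,B$ when ε is small. Otherwise, Lemma A.1 and the strictness of π leave two cases, up to exchanging $A$ and $B$.

*Case 1: $A^\circ$ is empty.* Let $B'=\{Y\subseteq C:Y\cup\{\mathsf s\}\in B\}$. Every member of $A$ contains $\mathsf k$, so $A\star B$ is empty if $B'$ is empty. Assume that $B'$ is nonempty. The ratio $r=\mu(A\star B)/\mu(A)$ depends on neither $p$ nor ε. We claim that $r<\pi(B')$.

If $B'=2^C$, the claim holds because a minimal member of $A$ has positive mass and does not lie in $A\star B$. Otherwise $B'$ is nontrivial. With $A'=\{Y\subseteq C:Y\cup\{\mathsf s,\mathsf k\}\in A\}$, inequality (8) gives
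$$\mu(A\star B)\le\varepsilon R(2^C)+\varepsilon K\sigma(A'\star B')<\varepsilon K\sigma(A')\pi(B')\le\mu(A)\pi(B').$$
This proves the claim. Choose $p$ so that $r<p\pi(B')$. For small ε, (9) then gives $r<p\pi(B')-\varepsilon\gamma(B')\le\mu(B)$.

*Case 2: $A^\circ$ says that $\mathsf s$ is present, and $B^\circ$ says that the core lies in a nontrivial event $B_0$.* Put
$$A'=\{Y\subseteq C:Y\cup\{\mathsf k\}\in A\},\qquad G=\{Y\subseteq C:Y\cup\{\mathsf k\}\in B\}\setminus B_0.$$
The event $A\star B$ consists of:

- the sets that contain $\mathsf s$ and have core in $B_0$;
- the sets $Y\cup\{\mathsf k\}$ with $Y\in A'\star B_0$;
- the sets $Y\cup\{\mathsf s,\mathsf k\}$ with $Y\in G$.

Moreover, $\mu(A)=p+\varepsilon R(A')$. By (9) and (2),
$$\mu(A\star B)=p\pi(B_0)-\varepsilon\gamma(B_0)+\varepsilon R(A'\star B_0)+\varepsilon K\sigma(G)\le\mu(A)\pi(B_0)+\varepsilon K\sigma(G).$$
On the other hand, $\mu(B)\ge\pi(B_0)+\varepsilon(K\sigma+R)(G)$ and $\mu(A)\ge p$. Since $R$ is positive, we can choose $p$ so that $K\sigma\le p(K\sigma+R)$ pointwise. Then $\mu(A\star B)\le\mu(A)\mu(B)$.

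**The product is not BK.** In the product space, let $X$ denote the part of a configuration that lies in $F$. Let $\hat A$ be the event that $\mathsf s$ is present, or that $\mathsf k$ is present and the core lies in $A^X$. Let $\hat B$ be the event that the core lies in $B^X$. Both are increasing. Their probabilities are $p+\varepsilon\,\mathbb ER(A^X)$ and $\mathbb E\pi(B^X)$.

They occur disjointly if $\mathsf s$ is present and the core lies in $B^X$. They also occur disjointly if $\mathsf k$ is present, $\mathsf s$ is absent, and the core lies in $J(X)$. Hence
$$(\mu\times\nu)(\hat A\star\hat B)\ge p\,\mathbb E\pi(B^X)-\varepsilon\,\mathbb E\gamma(B^X)+\varepsilon\,\mathbb ER(J(X)).$$
By (3), this exceeds the product of the two probabilities. ∎

### A.3 Proof of Lemma 4.4 (Transfer)

**Step 1.** Let π be Bernoulli, let $R$ be a nonnegative weight, and let γ be affine. Suppose that (2) holds for all events $A$ and for all $B$ that are regular for the second of two given families. We claim that
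$$\mathbb ER(J(X))\le\mathbb ER(A^X)\,\mathbb E\pi(B^X)+\mathbb E\gamma(B^X).\tag{10}$$

Add a multiple of $\operatorname{pen}$ to γ so that (2) holds for all $B$. This does not change (10). Suppose that (10) fails. Add a small positive constant to γ, so that (10) still fails and every instance of (2) is strict. By Lemma A.2, we can now replace π by a nearby strict measure and $R$ by a nearby positive weight while keeping (2) and (3). Lemma 4.2 then contradicts the assumption that ν is a frame.

**Step 2.** Add a multiple of the penalty for the first family to φ, so that (4) holds for all $A$ and all regular $B$. Move the constant term of φ into ψ. Neither change affects (5). Write $\varphi=\varphi^+-\varphi^-$ with nonnegative weights $\varphi^\pm$.

Fix $\delta,t\in(0,1/2)$. Let $C=D\cup\{z,d\}$ with two new elements. Extend ζ to a Bernoulli measure π on $C$ in which $z$ has probability $t$ and $d$ has probability $t\delta/(1-t)$.

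For an event $B$ on $D$, let $\tilde B$ be the event that $z$ is present, or that $d$ is present and the part in $D$ lies in $B$. Then
$$\pi(\tilde B)=t\,(1+\delta\zeta(B)).$$
On $C$ we use the families $\tilde A^S=\{Y\subseteq C:Y\cap D\in A^S\}$ and $\tilde B^T$.

For the second family, all sets containing $z$, and the set $D\cup\{d\}$, are equivalent to $C$. All subsets of $D$, and the set $\{d\}$, are equivalent to $\emptyset$. Every regular event for this family therefore has the form $\tilde B$, with $B$ regular for $(B^T)$.

Let γ be ψ applied to the section at which $d$ is present and $z$ is absent. Then γ is affine and $\gamma(\tilde B)=\psi(B)$. For $Y\subseteq D$, put
$$R(Y\cup\{d\})=\rho(Y),\qquad R(Y\cup\{z\})=\varphi^-(Y)+\frac{\xi(Y)}\delta,\qquad R(Y)=\frac1t\Big(\varphi^+(Y)+\frac{\xi(Y)}\delta\Big),$$
and let $R$ vanish on sets containing both $z$ and $d$.

Let $A'$ be any event on $C$, let $A=A'\cap2^D$, and let $B$ be regular. Then
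$$\begin{aligned}R(A'\star\tilde B)&=\rho(A\star B)+\varphi^-(A)+\xi(A)/\delta,\\ R(A')\,\pi(\tilde B)&\ge\varphi^+(A)+\xi(A)/\delta+\xi(A)\zeta(B).\end{aligned}$$
So (4) implies the hypothesis of Step 1.

Let $\tilde J$ be the analogue of $J$ for the new families. The event $\tilde J(X)$ contains $Y\cup\{d\}$ for $Y\in J(X)$, and it contains $Y\cup\{z\}$ for $Y\in A^X$. Apply (10) and let $t\to0$. We obtain
$$\begin{aligned}&\mathbb E\rho(J(X))+\mathbb E\varphi^-(A^X)+\mathbb E\xi(A^X)/\delta\\&\qquad\le\big(\mathbb E\varphi^+(A^X)+\mathbb E\xi(A^X)/\delta\big)\big(1+\delta\,\mathbb E\zeta(B^X)\big)+\mathbb E\psi(B^X).\end{aligned}$$
Cancel $\mathbb E\xi(A^X)/\delta$ and let $\delta\to0$. This gives (5). ∎

### A.4 Proof of Lemma 4.5 (Encoding)

Rescale $a$ and $b$ by reciprocal factors so that $b<1$.

**The ground set.** A *block* is a nonempty set of pairs $(S,T)$ together with a weight. We use the following blocks, where $L$ is a large constant:

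- each nonempty increasing $H$, with weight $w_H$;
- for each two distinct sets $S,S'\subseteq F$, the *auxiliary* blocks $\{(S,\emptyset),(S',\emptyset)\}$ and $\{(\emptyset,S),(\emptyset,S')\}$, each with weight $L$.

For block $i$, create a set $D_i$ with one element $j$ for each pair $(S_j,T_j)$ in the block, and one dummy element. Let $D$ be the disjoint union of the $D_i$, elements $x_S$ and $y_S$ for $S\subseteq F$, and elements $e_r$ for the values $r$ of $b$.

**The families.** Let $A^S$ be generated by the *witnesses*
$$\{x_{S'}\}\ \text{ for }S'\subseteq S,\qquad\{j\}\ \text{ for }S_j\subseteq S.$$
Let $B^T$ be generated by the witnesses
$$\{y_{T'}\}\ \text{ for }T'\subseteq T,\qquad D_i\setminus\{j\}\ \text{ for }j\in D_i\text{ with }T_j\subseteq T,\qquad\{e_r\}\ \text{ for }r\le b(T).$$
Here and below, $j$ ranges over the non-dummy elements.

Let $A$ and $B$ be regular for the respective families, and put
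$$\mathcal S=\{S:\{x_S\}\in A\},\qquad\mathcal T=\{T:\{y_T\}\in B\}.$$

Consider two witnesses $\omega,\omega'$ of the same family, where $\omega'$ has the form $\{x_S\}$, $\{y_T\}$ or $\{e_r\}$. Their union contains no other witness of that family. Suppose that every event of the family that contains ω also contains $\omega'$. Then $\omega\cup\omega'\sim\omega'$, so a regular event that contains ω also contains $\omega'$. In addition, $D\sim\{x_\emptyset\}$ for the first family and $D\sim\{y_\emptyset\}$ for the second. We obtain:

1. The families $\mathcal S$ and $\mathcal T$ contain $\emptyset$ and are closed under taking subsets.
2. If $\{j\}\in A$, then $S_j\in\mathcal S$. If $D_i\setminus\{j\}\in B$, then $T_j\in\mathcal T$.
3. If $T\in\mathcal T$ and $r\le b(T)$, then $\{e_r\}\in B$.

Every member of $B$ contains a witness of the second family, since otherwise it would be equivalent to $\emptyset$. Also $\emptyset\notin A$. The only way to split $D_i$ into a member of $A$ and a member of $B$ is therefore $(\{j\},D_i\setminus\{j\})$ for some $j$. By property 2,
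$$D_i\in A\star B\quad\Longrightarrow\quad\text{block }i\text{ meets }\mathcal S\times\mathcal T.\tag{11}$$

**The weights.** Let ρ put the weight of block $i$ on the set $D_i$.

Let $r_1<\dots<r_m$ be the positive values of $a$, and let $r_0=0$. Let ξ put mass $r_\ell-r_{\ell-1}$ on the set $\{x_S:a(S)\ge r_\ell\}$. Then $\xi(A^S)=a(S)$, and $\xi(A)\ge a(S)$ for every $S\in\mathcal S$.

Let ζ be a Bernoulli measure under which only the elements $e_r$ can be present. Choose their probabilities in increasing order of $r$, so that some $e_{r'}$ with $r'\le r$ is present with probability exactly $r$. Then $\zeta(B^T)=b(T)$. By property 3, $\zeta(B)\ge b(T)$ for every $T\in\mathcal T$.

By Möbius inversion, write $f(S)=\sum_{S'\subseteq S}\hat f(S')$. Define
$$\varphi(A)=\sum_{S\in\mathcal S}\hat f(S)+L\sum_{\{S,S'\}}\big([S\in\mathcal S]+[S'\in\mathcal S]-[S\cup S'\in\mathcal S]\big),$$
where the second sum runs over unordered pairs of distinct sets. Define $\psi(B)$ in the same way from $g$ and $\mathcal T$. Both functionals are affine.

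**Verification of (4).** Subtract each auxiliary block's contribution to $\rho(A\star B)$ from the corresponding term of φ or ψ. By (11), the remainder for a term of φ is at least
$$L\big([S\in\mathcal S\text{ and }S'\in\mathcal S]-[S\cup S'\in\mathcal S]\big),$$
and likewise for ψ. By property 1, all remainders are nonnegative.

If $\mathcal S$ or $\mathcal T$ is not closed under unions, some remainder is at least $L$. The other terms of (4) are bounded independently of $L$, so (4) holds for large $L$.

Otherwise $\mathcal S=2^S$ and $\mathcal T=2^T$ for some $S,T\subseteq F$. An increasing $H$ meets $\mathcal S\times\mathcal T$ only if $(S,T)\in H$. Thus (4) follows from (11), (6) and the lower bounds on $\xi(A)$ and $\zeta(B)$.

**Conclusion.** Lemma 4.4 now gives (5). For a block $H$, we have $D_i\in J(X)$ whenever some split of $X$ lies in $H$. These blocks contribute at least $\sum_Hw_H\,\mathbb E[H]^\star(X)$ to the left-hand side of (5).

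For an auxiliary block, we have $D_i\in J(X)$ whenever $S\subseteq X$ or $S'\subseteq X$, by the split $(X,\emptyset)$ or $(\emptyset,X)$. Its contribution is at least
$$L\,\Pr(S\subseteq X\text{ or }S'\subseteq X).$$
By inclusion–exclusion, this equals the expectation of its term in $\varphi(A^X)$ or $\psi(B^X)$, so these terms cancel. What remains on the right-hand side of (5) is $\mathbb Ef(X)+\mathbb Eg(X)+\mathbb Ea(X)\,\mathbb Eb(X)$. This proves (7). ∎
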